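\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ca{{\mathcal A}} \def\cb{{\mathcal B}} \def\cc{{\mathcal C}}
\def\ce{{\mathcal E}} \def\cf{{\mathcal F}} \def\ch{{\mathcal H}}
\def\cs{{\mathcal S}} \def\cu{{\mathcal U}}
\def\bc{{\mathbb C}} \def\bh{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\UHF}{UHF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Noncommutative self-similar sets]{Noncommutative self-similar sets and the reconstruction of their energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

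\begin{abstract}
The quantization of the Sierpinski gasket due to Cipriani, Guido, Isola and Sauvageot is carried over to self-similar sets, without assuming symmetry or finite ramification. Every self-similar Dirichlet form with equal weights and a spectral gap extends to the resulting $C^*$-algebra. Within two explicit families of spectral triples, one can find a triple giving the trace, the extended form and a compact quantum metric if and only if the form satisfies a lower bound of Besov type. This bound can fail, but it holds on p.c.f.\ sets and on all generalized Sierpinski carpets. On planar carpets it also follows that the renormalized graph energies of every finite energy function converge.
\end{abstract}
\maketitle

\section{Introduction}

This note shows that the main theorem of Cipriani, Guido, Isola and Sauvageot on the noncommutative Sierpinski gasket is tied neither to the gasket nor to finite ramification, and determines the energies for which it holds.

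That theorem \cite[Proposition 5.2, Theorem 5.3]{CGIS} concerns a $C^*$-algebra $\ca_\infty\subset\UHF(3^\infty)$, with a trace $\tau$ and a Dirichlet form $\ce_\infty$. It provides a spectral triple for which $\|[D,\cdot\,]\|$ is a Lip-norm and
\begin{equation}\label{goal}
\Res_{s=d}\tr(a|D|^{-s})=c\,\tau(a),\qquad
\Res_{s=\delta}\tr\big(|[D,a]|^2|D|^{-s}\big)=c'\,\ce_\infty[a].
\end{equation}

Here we start from a self-similar set $K=w_1(K)\cup\dots\cup w_N(K)$ and a Dirichlet form with a spectral gap such that $\ce[f]=r^{-1}\sum_i\ce[f\circ w_i]$. We construct $\ca_\infty\subset\UHF(N^\infty)$ and $\ce_\infty$, which for the gasket are those of \cite{CGIS}. Let $P_kf$ be the function obtained by averaging $f$ on the cells of level $k$. We call $\ce$ \emph{non-degenerate} if, on its domain,
\begin{equation}\label{ND}
\ce[f]\le C\limsup_{n\to\infty}\frac1n\sum_{k<n}\Big(\frac Nr\Big)^{k}\|f-P_kf\|_2^2 .
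\end{equation}

For $r<1$, we prove that \eqref{goal} and the Lip-norm property hold for some discrete triple, namely a sum of rescaled copies of one finite-dimensional triple, if and only if $\ce$ is non-degenerate (Theorem \ref{main1}). For $r\ge1$ points may have zero capacity, in which case no discrete triple can work. The same equivalence then holds for a family of triples on the GNS space of the trace (Theorem \ref{main2}). In both results the form is prescribed in advance, it need not be unique or symmetric, and it is recovered on its whole domain.

Condition \eqref{ND} holds on p.c.f.\ sets and on all generalized Sierpinski carpets, the Menger sponge included. On carpets the triples can be written down explicitly (Theorem \ref{carpet}). The condition is not automatic (Proposition \ref{counter}), and the equality of the weights is forced by the quantization (Remark \ref{weights}).

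\medskip\noindent
For commutative algebras, the energy formula in \eqref{goal} was found on the gasket in \cite{CGIS2}. Guido and Isola \cite{GI} proved it for nested fractals, using a convergence theorem of Peirone, and obtained all the self-similar energies of the Vicsek set by deforming its metric. Our discrete triples follow their scheme, while the triples on the GNS space are modifications of those of Christensen and Ivan \cite{CI}. Dirac operators built directly from a Dirichlet form are studied in \cite{HKT}. On the topological side, the commutative part of the construction in \cite{CGIS} is developed in \cite{CGIS3}, and related algebras are considered in \cite{KW}.

On carpets the Dirichlet form is due to Barlow and Bass \cite{BB} and to Kusuoka and Zhou \cite{KZ}, and its uniqueness was proved in \cite{BBKT}. It is known to be a Mosco limit of energies on pre-carpets \cite{CC} and, on the standard carpet, to be comparable with the supremum of the renormalized graph energies \cite{GY}. A residue formula requires instead a limit for each fixed function. To our knowledge, both this limit and the residue formula are new on carpets even for the algebra $C(K)$.

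\medskip\noindent
Let us outline the method. The proof in \cite{CGIS} rests on the monotonicity of the graph energies, which comes from finite ramification. We replace it by an ergodic theorem. Self-similarity says that renormalization is a unital completely positive map on the operators of the Dirichlet space, a point of view which goes back, for harmonic functions, to Kusuoka \cite{Ku}. Condition \eqref{ND} makes this map mean ergodic, with a finite-dimensional space of fixed points. The forms which arise as residues make up a convex cone in that space, and we show that $\ce$ is an interior point of the cone. Hence $\ce$ is itself a residue, and there is room to add a summand which ensures the Lip-norm property.

\medskip\noindent
Two points are left open. We do not know whether \eqref{ND} can fail when $r<1$. Also, the triples on the GNS space have twice the metric dimension of the discrete ones, and we do not claim that this value is optimal.

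\section{The algebras of a classical and a quantum self-similar set}

\subsection{The classical set}
Let $K$ be a compact metric space, $N\ge2$, and let $w_1,\dots,w_N:K\to K$ be continuous injections whose images cover $K$. For $\sigma\in\Sigma_n=\{1,\dots,N\}^n$ put $w_\sigma=w_{\sigma_1}\circ\dots\circ w_{\sigma_n}$ and $K_\sigma=w_\sigma(K)$. We assume that $\max_{\sigma\in\Sigma_n}\operatorname{diam}K_\sigma\to0$. We also assume the open set condition in the following form: there is a closed set $B$, the \emph{boundary}, with $\emptyset\ne B\ne K$ and
\begin{equation}\label{bdry}
w_i^{-1}(B)\subset B,\qquad w_i^{-1}(K_j)\subset B\quad(i\ne j).
\end{equation}
The continuous functions vanishing on $B$ are denoted by $C_0(K)$. Throughout, $C$ and $c$ are positive constants whose value may change.

Let $\cu=\UHF(N^\infty)$, with trace $\tau$, and let $L^2=L^2(\cu,\tau)$. Let $P_n$ be the $\tau$-preserving expectation onto $\cu_n=M_N(\bc)^{\otimes n}$. By the identification $\cu=\cu_n\otimes\cu$, any $a\in L^2$ is a matrix
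\[
a=\sum_{\sigma,\eta\in\Sigma_n}e_{\sigma\eta}\otimes a_{\sigma\eta}.
\]
The coding map $\Sigma_\infty\to K$ embeds $C(K)$ in the diagonal $C(\Sigma_\infty)$ of $\cu$, and $f_{\sigma\eta}=\delta_{\sigma\eta}\,f\circ w_\sigma$. The trace restricts to the uniform self-similar measure $\mu$.

The preimage of $B$ in $\Sigma_\infty$ is closed, proper and shift invariant, hence null. By \eqref{bdry} the coding map is injective off a null set, so that $L^2(K,\mu)=L^2(\Sigma_\infty)$. Moreover, for $f\in C_0(K)$, \eqref{bdry} shows that the extension by zero of $f\circ w_i^{-1}$ is in $C_0(K)$. Thus
\begin{equation}\label{ext0}
e_{\sigma\sigma}\otimes C_0(K)\subset C_0(K).
\end{equation}

\subsection{The quantum set}
\begin{dfn}
Set $\cb_n=C(K)+\sum_{m\le n}\cu_m\otimes C_0(K)$, and let $\ca_\infty$ be the closure of $\bigcup_n\cb_n$ in $\cu$.
\end{dfn}

For the gasket, labelled as in \cite{CGIS}, this is the algebra of that paper by \cite[Corollary 3.6]{CGIS}.

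Call $p=(\alpha,\beta)\in\Sigma_n\times\Sigma_n$ \emph{reduced} if $n=0$ or $\alpha_n\ne\beta_n$, and put $|p|=n$, $e_p=e_{\alpha\beta}$. The letter $p$ will always denote a reduced pair. Each pair of words of equal length is uniquely of the form $(\alpha\gamma,\beta\gamma)$ with $(\alpha,\beta)$ reduced. Hence any $a\in L^2$ has an orthogonal expansion
\begin{equation}\label{fourier}
a=\sum_pe_p\otimes\hat a_p,\qquad \hat a_p\in L^2(K,\mu),\qquad \|a\|_2^2=\sum_pN^{-|p|}\|\hat a_p\|_2^2 .
\end{equation}
By \eqref{ext0}, $a\in\cb_n$ if and only if $\hat a_\emptyset\in C(K)$, $\hat a_p\in C_0(K)$ for $1\le|p|\le n$, and $\hat a_p=0$ for $|p|>n$.

\begin{lem}\label{alg}
$(1)$ $\cb_n$ and $\ca_\infty$ are unital $C^*$-algebras, and $\ca_\infty\subset\cu_n\otimes\ca_\infty$.

\noindent$(2)$ For $b\in B$, $\chi_b(a)=\hat a_\emptyset(b)$ is a character of $\ca_\infty$. The morphisms $\rho^b_n=\id\otimes\chi_b:\ca_\infty\to\cu_n$ satisfy $\|\rho^b_n(a)-a\|\to0$.
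\end{lem}
\begin{proof}
$(1)$ We have $\cb_m\subset\cu_m\otimes C(K)$, and $\cu_m\otimes C_0(K)$ is an ideal of the latter algebra. So $\cb_n$ is a $*$-algebra, with ideal $\sum_{m\le n}\cu_m\otimes C_0(K)$. It is closed because $a\mapsto\hat a_p$ is norm continuous. The inclusion is clear on generators for $n=1$, and follows by iteration.

$(2)$ The state $\chi_b$ vanishes on these ideals and is multiplicative on $C(K)$. If it is extended to a state of $\cu$, then $\rho_n^b$ becomes a norm one projection onto $\cu_n$. Hence $\|a-\rho_n^b(a)\|\le2\dist(a,\cu_n)$.
\end{proof}

From now on a point $b\in B$ is fixed, and $\rho_n=\rho_n^b$.

\section{The Dirichlet form}

\subsection{The classical case}
\begin{dfn}\label{energy}
A \emph{self-similar energy} is a regular Dirichlet form $(\ce,\cf)$ on $L^2(K,\mu)$, with $1\in\cf$ and $\ce[1]=0$, such that:
\begin{itemize}
\item[(a)] a function $f\in C(K)$ is in $\cf$ if and only if all the $f\circ w_i$ are, and then $\ce[f]=r^{-1}\sum_i\ce[f\circ w_i]$, for a fixed $r>0$;
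\item[(b)] $V[f]:=\|f-\tau(f)\|_2^2\le C\ce[f]$ for $f\in\cf$.
\end{itemize}
\end{dfn}

We fix such a form and put $T=N/r$. The identity in (a) extends to $\cf$ by density. Let $\cf_0$ be the closure of $\cf\cap C_0(K)$ in $\cf$. By regularity and truncation, $\cf\cap C_0(K)$ is dense in $C_0(K)$, hence in $L^2(K,\mu)$.

By (b), $\bh=\cf/\bc1$ is a Hilbert space for $\ce$. Bounded hermitian forms on $\bh$ will be identified with self-adjoint operators, so that $\ce$ is the identity. The operators $A_if=r^{-1/2}f\circ w_i$ satisfy $\sum_iA_i^*A_i=1$. Setting $\Phi X=\sum_iA_i^*XA_i$, we have
\[
\Phi^nX[f]=r^{-n}\sum_{\sigma\in\Sigma_n}X[f\circ w_\sigma],\qquad \Phi^nV[f]=T^n\|f-P_nf\|_2^2 .
\]
Thus non-degeneracy is the case $X=V$ of the condition
\begin{equation}\label{NDX}
\limsup_n\frac1n\sum_{k<n}\Phi^kX[f]\ge c\,\ce[f],\qquad f\in\cf .
\end{equation}

\begin{lem}\label{basic}
$(1)$ $T>1$, the form $V$ is compact, and $\|f\|_2^2\le C\ce[f]$ on $\cf_0$.

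\noindent$(2)$ If \eqref{NDX} holds for some compact $X\ge0$, then $\ce$ is non-degenerate.

\noindent$(3)$ If $r<1$, then $\cf\subset C(K)$ and $\|f-\tau(f)\|_\infty^2\le C\ce[f]$.
\end{lem}
\begin{proof}
$(1)$ The function $1_{K_1}$ is not in $\cf$, since by (a) it would have zero energy, against (b). Take $f\in\cf\cap C_0(K)$ with $\tau(f)=1$. The functions $e_{11}\otimes1^{\otimes n}\otimes f$ have energy $r^{-1}T^n\ce[f]$ and tend to $1_{K_1}$ weakly in $L^2$. Their energies are therefore unbounded, and $T>1$. Since $\|f-P_nf\|_2^2\le CT^{-n}\ce[f]$ on $\cf$, the form $V$ is a norm limit of forms of finite rank.

Next, $1\notin\cf_0$, because $f\mapsto e_{11}\otimes f$ preserves $\cf_0$. If $f_k\in\cf_0$, $\|f_k\|_2=1$ and $\ce[f_k]\to0$, then by (b) a subsequence converges in $\cf$ to a non-zero constant, which is impossible.

$(2)$ For each $\eps>0$ we have $X\le\eps\ce+C_\eps V$. Otherwise there are unit vectors with $X[f_k]>\eps+kV[f_k]$; they tend weakly to $0$ because $V$ is injective, so $X[f_k]\to0$, a contradiction. Now take $\eps=c/2$ and use $\Phi\ce=\ce$.

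$(3)$ For $f\in\cf\cap C(K)$, sum the square roots of the estimates
\[
\|P_{n+1}f-P_nf\|_\infty^2\le N\max_{\sigma\in\Sigma_n}V[f\circ w_\sigma]\le Cr^n\ce[f],
\]
and conclude by density.
\end{proof}

\subsection{An ergodic theorem for energies}
A form $X$ is \emph{real} if $X[\bar f]=X[f]$. Let $\cs$ be the real vector space of the bounded real hermitian forms fixed by $\Phi$. The predual of $\Phi$ is the map $\Psi h=\sum_iA_ihA_i^*$, a positive trace-preserving contraction of the trace class of $\bh$. An \emph{invariant density} is an $h\ge0$ with $\tr h=1$ and $\Psi h=h$.

The second and third steps of the next proof adapt arguments from the theory of quantum Markov semigroups, see \cite{FV,BJKW}.

\begin{thm}\label{ergodic}
Let $\ce$ be non-degenerate.

\noindent$(1)$ For each unit vector $f\in\bh$ there is an invariant density $h_f$ such that, for every bounded form $X$,
\[
\Pi X[f]:=\lim_n\frac1n\sum_{k<n}\Phi^kX[f]=\tr(h_fX).
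\]
In particular $\Pi$ projects the real forms onto $\cs$, and is continuous for bounded pointwise convergence.

\noindent$(2)$ The space $\cs$ is finite-dimensional.
\end{thm}
\begin{proof}
\emph{Step 1.} Let $f$ be a unit vector and $h_n=\frac1n\sum_{k<n}\Psi^k(|f\rangle\langle f|)$. By \eqref{NDX} and the compactness of $V$, a subsequence converges, against compact operators, to some $h\ge0$ with $\tr(hV)\ge c$. Thus $\tr h\ge c_1:=c/\|V\|$. Since $\Phi$ preserves compact operators, $\Psi h=h$.

So invariant densities exist. Let $h_*$ be a convex combination, with positive coefficients, of a dense sequence of them. Its support projection $R$ dominates the support of every invariant density. From $A_ih_*A_i^*\le h_*$ we get $R^\perp A_iR=0$. Hence $\Phi R^\perp\le R^\perp$, and $\Phi^nR^\perp$ decreases to a fixed point $Y$. With $f$ and $h$ as above, lower semicontinuity gives
\[
1-Y[f]=\lim_n\tr(h_nR)\ge\tr(hR)=\tr h\ge c_1 .
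\]
As $f$ is arbitrary and $0\le Y\le R^\perp$, we get $Y\le(1-c_1)R^\perp$. Applying $\Phi^n$ and letting $n\to\infty$ gives $Y\le(1-c_1)Y$. Therefore $\Phi^nR^\perp\downarrow0$.

\emph{Step 2.} For $h\ge0$ and a projection $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gentle}
\|h-EhE\|_1^2\le4\tr h\,\tr(E^\perp h).
\end{equation}
The trace class operators whose $\Psi$-orbit is relatively norm compact form a closed subspace. It contains the order interval $[0,h_*]$, which is invariant, and is compact by \eqref{gentle}. So it contains all trace class operators supported in $R$. For any $h\ge0$, Step 1 and \eqref{gentle} show that $\|\Psi^nh-R(\Psi^nh)R\|_1\to0$, hence the orbit of $h$ is totally bounded as well. By the mean ergodic theorem the Ces\`aro means of every orbit converge in trace norm. This proves $(1)$.

\emph{Step 3.} Let $A_i'$ be the restriction of $A_i$ to $R\bh$, and let $\Phi'$ be the corresponding unital map. If $X\in\cs$, then $Z=RXR$ is fixed by $\Phi'$, and $Z$ determines $X$ because $X[f]=\tr(h_fX)$. We have
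\[
\sum_i[Z,A_i']^*[Z,A_i']=\Phi'(Z^2)-Z^2 .
\]
The right-hand side has zero trace against $h_*$, which is faithful on $R\bh$. So $Z$ lies in the commutant $\mathcal M$ of the $A'_i$ and their adjoints.

If $E\ne0$ is a projection in $\mathcal M$, then $E\bh$ is invariant under the $A_i$, and \eqref{NDX} for $f\in E\bh$ gives $\|EVE\|\ge c$. Since $V$ is compact, $\mathcal M$ contains no infinite orthogonal family of non-zero projections. Hence this von Neumann algebra is finite-dimensional.
\end{proof}

For words $\alpha,\beta$ of equal length consider the forms
\[
G_{\alpha\beta}[f]=\|f\circ w_\alpha-f\circ w_\beta\|_2^2,\qquad
G^b_{\alpha\beta}[f]=|f(w_\alpha b)-f(w_\beta b)|^2,
\]
the second being defined only when $r<1$.

\begin{prop}\label{cone}
Let $\ce$ be non-degenerate. Let $\cc\subset\cs$ be a convex cone whose closure contains all the $\Pi G_{\alpha\beta}$, or all the $\Pi G^b_{\alpha\beta}$. Then $\ce$ is an interior point of $\cc$.
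\end{prop}
\begin{proof}
In finite dimension a convex set and its closure have the same interior. So it suffices to show that every $Q\in\cs$ with $\frac12\ce\le Q\le2\ce$ lies in $\overline\cc$.

We first check that $Q$ is a Dirichlet form (compare \cite[Theorem 2.1]{BBKT}). Let $f\in\cf\cap C(K)$ be real, and let $\phi\in C^1(\mathbb R)$ satisfy $|\phi'|\le1$. For $\sigma\in\Sigma_n$ put $c_\sigma=\phi'(f(w_\sigma b))$. The function $\phi(t)-c_\sigma t$ is $\eps_n$-Lipschitz on $f(K_\sigma)$, where $\eps_n\to0$. From $Q=\Phi^nQ$, Minkowski's inequality and the Markov property of $\ce$ we get
\[
Q[\phi\circ f]^{1/2}\le Q[f]^{1/2}+\eps_n(2\ce[f])^{1/2}.
\]
So the closed form $Q$ is Markovian on a core, and is a Dirichlet form by \cite[Theorem 3.1.1]{FOT}.

Let $H\ge0$ be its generator and $Q_t[f]=t^{-1}\langle f,(1-e^{-tH})f\rangle$, so that $Q_t\uparrow Q$ as $t\downarrow0$. For $\alpha,\beta\in\Sigma_k$ put $c_{\alpha\beta}=(2t)^{-1}\langle1_{K_\alpha},e^{-tH}1_{K_\beta}\rangle$. These numbers are non-negative and symmetric, $\sum_\beta c_{\alpha\beta}=(2t)^{-1}N^{-k}$, and
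\[
Q_t[P_kf]=\sum_{\alpha,\beta}c_{\alpha\beta}|\tau(f\circ w_\alpha)-\tau(f\circ w_\beta)|^2 .
\]
Let $G_k=\sum c_{\alpha\beta}G_{\alpha\beta}$, respectively $G_k=\sum c_{\alpha\beta}G^b_{\alpha\beta}$. By (b), respectively Lemma \ref{basic}\,(3),
\[
\big|G_k[f]^{1/2}-Q_t[P_kf]^{1/2}\big|^2\le\frac{C}{tN^k}\sum_{\alpha\in\Sigma_k}\ce[f\circ w_\alpha]=\frac{C}{tT^k}\,\ce[f].
\]
Thus $G_k\to Q_t$ boundedly and pointwise, so $\Pi Q_t\in\overline\cc$. Finally $\Pi Q_t\to\Pi Q=Q$.
\end{proof}

\subsection{The noncommutative case}
Non-degeneracy is not assumed in this subsection.

\begin{dfn}
For a bounded form $Q\ge0$ on $\bh$ set
\[
Q_\infty[a]=\sum_pr^{-|p|}Q[\hat a_p].
\]
Here $a$ ranges over the space $\cf_\infty$ of the $a\in L^2$ such that $\hat a_\emptyset\in\cf$, $\hat a_p\in\cf_0$ for $|p|\ge1$, and $\ce_\infty[a]<\infty$.
\end{dfn}

For the gasket, inserting \eqref{fourier} in \cite[Definition 4.1]{CGIS} and using monotone convergence shows that $\ce_\infty$ is the form of that paper.

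\begin{thm}\label{NCform}
$(1)$ $\ce_\infty$ is a completely Dirichlet form on $L^2(\ca_\infty,\tau)=L^2$, and $\cf_\infty\cap\ca_\infty$ is dense both in $\cf_\infty$ and in $\ca_\infty$.

\noindent$(2)$ For $a\in\cf_\infty$ and $n\ge0$,
\[
\ce_\infty[a]=r^{-n}\sum_{\sigma,\eta\in\Sigma_n}\ce_\infty[a_{\sigma\eta}],\qquad T^n\|a-P_na\|_2^2\le C\ce_\infty[a].
\]

\noindent$(3)$ If $r<1$, then $\cf_\infty\subset\ca_\infty$ and $\|a-\tau(a)\|^2\le C\ce_\infty[a]$.
\end{thm}
\begin{proof}
$(2)$ The coefficients of length zero of the entries $a_{\sigma\eta}$ are the functions $\hat a_p\circ w_\gamma$ with $|p|+|\gamma|=n$. Their other coefficients are the $\hat a_p$ with $|p|>n$, the length being lowered by $n$. Each occurs once, and the identity follows from (a). For $n=0$ the inequality follows from \eqref{fourier}, (b) and Lemma \ref{basic}\,(1). For general $n$, apply this case to the entries.

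$(1)$ The form is a direct sum of closed densely defined forms. The union of the spaces $\cf_\infty\cap\cb_n$ is a core, and is dense in $\ca_\infty$. An element $a\in\cb_n$ is in $\cf_\infty$ exactly when its entries $a_{\sigma\eta}\in C(K)$ of level $n$ are in $\cf$, and then $\ce_\infty[a]=r^{-n}\sum\ce[a_{\sigma\eta}]$.

The semigroup of $\ce$ is completely positive, since it acts on a commutative algebra. So the matrix amplifications of $\ce$ are Dirichlet forms, and are contracted by real $1$-Lipschitz functions $\phi$ of self-adjoint elements \cite{DL}. If $a=a^*\in M_k(\cf_\infty\cap\cb_n)$, then $\phi(a)\in M_k(\cb_n)$ by Lemma \ref{alg}. Hence $\phi(a)$ is in $M_k(\cf_\infty)$, and its energy does not exceed that of $a$. This extends to all self-adjoint $a\in M_k(\cf_\infty)$ by lower semicontinuity.

$(3)$ By Lemma \ref{basic}\,(3), $\cf_0\subset C_0(K)$, and for $n\ge1$
\[
\Big\|\sum_{|p|=n}e_p\otimes\hat a_p\Big\|^2\le\sum_{|p|=n}\|\hat a_p\|_\infty^2\le Cr^n\ce_\infty[a].\qedhere
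\]
\end{proof}

\begin{lem}\label{amplify}
Let $0\le q\le C\ce_\infty$ be a quadratic form on $\cf_\infty$, and put
\[
q^{(n)}[a]=r^{-n}\sum_{\sigma,\eta\in\Sigma_n}q[a_{\sigma\eta}].
\]
Then $q^{(n)}\le C\ce_\infty$. If $\Phi^n(q|_\cf)\to Q$ pointwise, in the ordinary or in the Ces\`aro sense, then $q^{(n)}\to Q_\infty$ pointwise on $\cf_\infty$ in the same sense.
\end{lem}
\begin{proof}
The bound follows from Theorem \ref{NCform}\,(2). It reduces the second claim to elements $a$ with finitely many non-zero coefficients. For these, and for large $n$, we have $q^{(n)}[a]=\sum_pr^{-|p|}\Phi^{n-|p|}(q|_\cf)[\hat a_p]$.
\end{proof}

\section{Spectral triples for noncommutative self-similar sets}

For $\lambda\in(0,1)$, let $\Lip_\lambda$ be the algebra of the $f\in C(K)$ whose oscillation on $K_\sigma$ is $O(\lambda^{|\sigma|})$. We call $\lambda$ \emph{admissible} if $\Lip_\lambda$ separates points. This holds if the $w_i$ are $\lambda$-Lipschitz and, by Lemma \ref{basic}\,(3), if $\sqrt r\le\lambda<1$. Put
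\[
d=\frac{\log N}{\log1/\lambda},\qquad\delta=2-\frac{\log r}{\log\lambda},\qquad L_\lambda(a)=\sup_{n\ge0}\lambda^{-n}\dist(a,\cu_n).
\]

A seminorm on $\ca_\infty$ is a Lip-norm \cite{Rief} if it is finite on a dense $*$-subalgebra, vanishes exactly on the scalars, and its unit ball is totally bounded modulo scalars. The last two properties are clear for $L_\lambda$, since the $\cu_n$ are finite-dimensional. The first holds when $\lambda$ is admissible, because $L_\lambda$ is finite on $\cu_m\otimes\Lip_\lambda$, and $\Lip_\lambda\cap\,C_0(K)$ is dense in $C_0(K)$ by truncation. So a densely finite seminorm $\|[D,\pi(\cdot)]\|$ which dominates $cL_\lambda$ is a Lip-norm.

If $D$ is invertible and $D\xi_j=t_j\xi_j$ for an orthonormal basis, we set
\[
Z_a(s)=\tr\big(|[D,\pi(a)]|^2|D|^{-s}\big):=\sum_{j,k}|t_k|^{-s}|t_j-t_k|^2|\langle\xi_j,\pi(a)\xi_k\rangle|^2 .
\]
As in \cite{GI}, $\Res_{s=s_0}Z(s)$ means $\lim_{s\downarrow s_0}(s-s_0)Z(s)$. We shall use Abel's theorem: for a bounded real sequence $(x_n)$, the limit points of $\eps\log(1/\lambda)\sum_n\lambda^{n\eps}x_n$ as $\eps\downarrow0$ lie between the lower and the upper Ces\`aro limit of $(x_n)$.

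\begin{dfn}
A spectral triple $(\ch,D,\pi)$ on $\ca_\infty$ \emph{reconstructs $\ce_\infty$ with dimensions $(d_1,d_2)$} if
\begin{itemize}
\item[(R1)] $\|[D,\pi(\cdot)]\|$ is a Lip-norm;
\item[(R2)] the metric dimension is $d_1$, and $\Res_{s=d_1}\tr(\pi(a)|D|^{-s})=c\,\tau(a)$ on $\ca_\infty$, with $c>0$;
\item[(R3)] $\Res_{s=d_2}Z_a(s)=c'\,\ce_\infty[a]$ for all $a\in\cf_\infty$, with $c'>0$.
\end{itemize}
\end{dfn}

\subsection{Discrete triples}
A \emph{seed} $(\ch_0,D_0,\pi_0)$ is a finite-dimensional unital representation of $\ca_\infty$ together with an invertible self-adjoint operator. By Lemma \ref{alg}\,(1) it generates the \emph{discrete triple} $\bigoplus_{n\ge0}(\ch_n,D_n,\pi_n)$, where
\[
\ch_n=(\bc^N)^{\otimes n}\otimes\ch_0,\qquad D_n=\lambda^{-n}\,1\otimes D_0,\qquad\pi_n=\id\otimes\pi_0 .
\]
We write $q_s[a]=\tr(|[D_0,\pi_0(a)]|^2|D_0|^{-s})$. The triple of \cite{CGIS} is of this kind, with $\ch_0$ spanned by the oriented edges of the triangle.

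\begin{prop}\label{discrete}
Let $r<1$ and let $\lambda$ be admissible. Every discrete triple is a spectral triple and satisfies {\rm(R2)} with dimension $d$. It satisfies {\rm(R1)} if
\begin{equation}\label{lipcrit}
\|\rho_{n+1}(a)-\rho_n(a)\|\le C\lambda^n\|[D,\pi(a)]\|,\qquad a\in\ca_\infty,\ n\ge0 .
\end{equation}
If $\ce$ is non-degenerate and $Q=\Pi(q_\delta|_\cf)$, then $\Res_{s=\delta}Z_a(s)=Q_\infty[a]/\log(1/\lambda)$ on $\cf_\infty$.
\end{prop}
\begin{proof}
For $x\in\cu_n$ we have $\|\pi_n(a)-x\otimes1\|\le\|a-x\|$, because $\id\otimes\pi_0$ is a representation of $\cu_n\otimes\ca_\infty$. Hence $\|[D,\pi(a)]\|\le2\|D_0\|L_\lambda(a)$, and the triple is a spectral triple. For the same reason
\[
\tr(\pi_n(a)|D_n|^{-s})=\lambda^{n(s-d)}\tr(|D_0|^{-s})\,(\tau(a)+o(1)),
\]
uniformly in $s$, which gives (R2). Summing \eqref{lipcrit} and using Lemma \ref{alg}\,(2) gives $L_\lambda(a)\le C\|[D,\pi(a)]\|$, whence (R1).

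Since $\lambda^{\delta-2}=r^{-1}$,
\begin{equation}\label{Zdisc}
Z_a(s)=\sum_{n\ge0}\lambda^{n(s-\delta)}q_s^{(n)}[a].
\end{equation}
By Theorem \ref{NCform}\,(3), $q_\delta\le C\ce_\infty$. Moreover $C^{-(s-\delta)}q_\delta\le q_s\le C^{s-\delta}q_\delta$ for $s>\delta$. The last claim follows from Theorem \ref{ergodic}, Lemma \ref{amplify} and Abel's theorem.
\end{proof}

\begin{thm}\label{main1}
Let $\ce$ be a self-similar energy with $r<1$, and let $\lambda$ be admissible. Some discrete triple reconstructs $\ce_\infty$ with dimensions $(d,\delta)$ if and only if $\ce$ is non-degenerate.
\end{thm}
\begin{proof}
If (R3) holds, then \eqref{Zdisc} and Abel's theorem give \eqref{NDX} for the finite rank form $X=q_\delta|_\cf$. So $\ce$ is non-degenerate by Lemma \ref{basic}\,(2).

Conversely, assume $\ce$ non-degenerate. The form $q_\delta$ is additive under direct sums of seeds. Replacing $D_0$ by $tD_0$, $t>0$, multiplies it by $t^{2-\delta}$, and $\delta\ne2$. For $\alpha\ne\beta$ in $\Sigma_k$, let $u_{\alpha\beta}\in\cu_k$ be the permutation matrix exchanging $\alpha$ and $\beta$. The seed $((\bc^N)^{\otimes k},u_{\alpha\beta},\rho_k)$ has $q_\delta|_\cf=2G^b_{\alpha\beta}$. Hence each non-zero element of the convex cone $\cc$ generated by the $\Pi G^b_{\alpha\beta}$ equals $\Pi(q_\delta|_\cf)$ for some seed.

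Consider also the seed on $\bc^N\oplus\bc^N$ in which $\pi_0(a)=\chi_b(a)1\oplus\rho_1(a)$ and $D_0$ exchanges the summands. For it
\[
\|[D_n,\pi_n(a)]\|=\lambda^{-n}\|\rho_{n+1}(a)-\rho_n(a)\|,
\]
and $q_\delta|_\cf$ is the real form $X_*[f]=2\sum_i|f(w_ib)-f(b)|^2$.

By Proposition \ref{cone}, $\ce-\eps\Pi X_*\in\cc$ for small $\eps>0$. Take a seed which realizes this form, and add the multiple of the last seed which realizes $\eps\Pi X_*$. The sum satisfies \eqref{lipcrit} and $\Pi(q_\delta|_\cf)=\ce$, so Proposition \ref{discrete} applies.
\end{proof}

\begin{rem}\label{polar}
If all points have zero capacity, no discrete triple satisfies (R3) at $\delta$, even on $\cf\cap C(K)$. Indeed, $q_\delta$ would not vanish on $C(K)$, so $q_s[f]\ge c_s|f(x)-f(y)|^2$ for some points $x\ne y$. Since $T>1$, we can fix $s>\delta$ with $N\lambda^{s-2}>1$. By uniform boundedness, $Z_f(s)\le C(\ce[f]+\|f\|_\infty^2)$. Assign the values $0,1$ to the points $w_\sigma x,w_\sigma y$, $\sigma\in\Sigma_n$, so that they differ on at least half of the pairs. These values are taken by some $f\in\cf\cap C(K)$ with $\|f\|_\infty\le1$ and $\ce[f]\le1$. Then $Z_f(s)\ge\frac12c_s(N\lambda^{s-2})^n$, which is absurd for large $n$.
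\end{rem}

\subsection{Tracial triples}
Let $\ca_\infty$ act on $L^2$ by left multiplication. Put $\Delta_0=P_0$, $\Delta_n=P_n-P_{n-1}$, and $a_n=\Delta_n(a)$. The rank of $\Delta_n$ is $m_n=(1-N^{-2})N^{2n}$ for $n\ge1$, and $m_0=1$.

Let $k\ge0$ and let $u\in\cu_k$ be a self-adjoint unitary with real entries; the integer $k$ is part of the datum $u$. Set $u_n=1$ for $n\le k$, and $u_n=1^{\otimes(n-k-1)}\otimes u\in\cu_{n-1}$ for $n>k$. Then $u_n$ commutes with $\Delta_n$, and we define
\[
D_u=\sum_{n\ge0}\lambda^{-n}u_n\Delta_n,\qquad \Lambda=|D_u|=\sum_{n\ge0}\lambda^{-n}\Delta_n .
\]
The operator $\Lambda$, which is $D_u$ for $u=1$, is a Dirac operator of the type introduced in \cite{CI}. A \emph{tracial triple} is a finite direct sum of triples $(L^2,tD_u)$ with $t>0$. The eigenvectors of $D_u$ lie in $\bigcup_n\cu_n$, so $Z_a(s)$ makes sense for all $a\in L^2$.

\begin{prop}\label{tracial}
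Let $\lambda_0$ be admissible and $\max(\lambda_0,T^{-1/2})<\lambda<1$.

\noindent$(1)$ Every tracial triple is a spectral triple and satisfies {\rm(R2)} with dimension $2d$. It satisfies {\rm(R1)} if one of its summands is a multiple of $\Lambda$.

\noindent$(2)$ If $\ce$ is non-degenerate, then for $D_u$ and $a\in\cf_\infty$
\[
\Res_{s=\delta+d}Z_a(s)=\frac{1-N^{-2}}{\log1/\lambda}\,(Q_u)_\infty[a],\qquad Q_u=T^{k+1}\Pi X_u+Q'_u\in\cs .
\]
Here $X_u[f]=\|[u,P_kf]\|_2^2$, and $0\le Q_u'\le C\ce$ with $C$ independent of $k$ and $u$.
\end{prop}
\begin{proof}
$(1)$ An element $x\in\cu_n$ commutes with $u_m\Delta_m$ for $m>n+k$, so $\|[D_u,x]\|\le2\lambda^{-n-k}\|x\|$. If $L_{\lambda_0}(a)<\infty$, then $\|a_n\|=O(\lambda_0^n)$, and $[D_u,a]=\sum_n[D_u,a_n]$ is bounded. Computing in the basis of matrix units gives
\begin{equation}\label{trD}
\tr(y\Delta_n)=m_n\tau(y),\qquad y\in\cu,
\end{equation}
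and (R2) follows.

The operator $\Delta_naP_{n-1}$ sends $x\in\cu_{n-1}$ to $a_nx$, so its squared norm is $\|P_{n-1}(a_n^*a_n)\|$. A positive $y=\sum y_{ij}\otimes e_{ij}\in\cu_{n-1}\otimes\cu_1$ satisfies
\[
\|y\|\le N\max_i\|y_{ii}\|\le N^2\|P_{n-1}y\|.
\]
Also $\Delta_n[\Lambda,a]P_{n-1}=\Delta_naP_{n-1}(\lambda^{-n}-\Lambda)$. Together these facts give $\|a_n\|\le N(1-\lambda)^{-1}\lambda^n\|[\Lambda,a]\|$ for $n\ge1$. Hence $L_\lambda(a)\le C\|[\Lambda,a]\|$, and (R1) holds.

$(2)$ We compute the Hilbert--Schmidt norms of the blocks of $[D_u,a]$. For $1\le j\le n$, the block $\Delta_n[D_u,a]\Delta_{n-j}$ is left multiplication by $\lambda^{-n}(u_na_n-\lambda^ja_nu_{n-j})$ on the range of $\Delta_{n-j}$. Its norm is given by \eqref{trD}, and the opposite block is treated by taking adjoints. The diagonal block is $\lambda^{-n}\Delta_ny\Delta_n$ with $y=[u_n,P_na]\in\cu_n$, and
\[
\|\Delta_ny\Delta_n\|_{HS}^2=\|y\Delta_n\|_{HS}^2-\|P_{n-1}y\Delta_n\|_{HS}^2=m_n\|y\|_2^2-N^{2n-2}\|y_n\|_2^2 .
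\]
Since $N^2\lambda^{\delta+d-2}=T$, we obtain
\begin{equation}\label{Ztr}
Z_a(s)=(1-N^{-2})\sum_{n\ge1}\lambda^{n(s-\delta-d)}\,T^n\Big(\|[u_n,P_{n-1}a]\|_2^2+\sum_{j=0}^nY_{n,j}\Big),
\end{equation}
where $Y_{n,0}=\frac{N^2-2}{N^2-1}\|[u_n,a_n]\|_2^2$ and, for $j\ge1$,
\[
Y_{n,j}=\frac{m_{n-j}}{m_n}\Big(\lambda^{-js}\|u_na_n-\lambda^ja_nu_{n-j}\|_2^2+\|a_nu_n-\lambda^ju_{n-j}a_n\|_2^2\Big).
\]
Now $N^{-2}\lambda^{-\delta-d}=(T\lambda^2)^{-1}<1$. So there is $\theta<1$ such that, for $s$ near $\delta+d$,
\begin{equation}\label{dom}
T^nY_{n,j}\le C\theta^j\,T^n\|a_n\|_2^2\le C\theta^j\ce_\infty[a],
\end{equation}
with constants independent of $k$ and $u$.

Fix $j$ and put $l=j+k+1$. For $n\ge l$, each squared norm in $Y_{n,j}$ has the form $\|(\id_{\cu_{n-l}}\otimes S)a\|_2^2$. The operator $S$ on $L^2$ is bounded, independent of $n$, kills $1$, and commutes with entrywise conjugation. With $q=\|S\cdot\|_2^2\le C\ce_\infty$ we have
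\[
T^n\|(\id\otimes S)a\|_2^2=T^lq^{(n-l)}[a],
\]
whose Ces\`aro limit is $T^l(\Pi(q|_\cf))_\infty[a]$ by Lemma \ref{amplify}. The first term in \eqref{Ztr} is of the same type, with $l=k+1$ and $q|_\cf=X_u$. Apply Abel's theorem for each $j$, and sum over $j$ by \eqref{dom}.
\end{proof}

\begin{thm}\label{main2}
Let $\ce$ be a self-similar energy with $r\ne1/N$, for instance with $r\ge1$. Let $\lambda_0$ be admissible and $\max(\lambda_0,T^{-1/2})<\lambda<1$. Some tracial triple reconstructs $\ce_\infty$ with dimensions $(2d,\delta+d)$ if and only if $\ce$ is non-degenerate.
\end{thm}
\begin{proof}
Formulas \eqref{Ztr} and \eqref{dom} do not use non-degeneracy. As $u_n$ commutes with $\cu_{n-k-1}$, they show that any tracial triple satisfies
\[
Z_f(s)\le C\sum_{n\ge0}\lambda^{n(s-\delta-d)}\,\Phi^nV[f]
\]
for $f\in\cf$ and $s$ near $\delta+d$. So (R3) implies \eqref{ND}.

Conversely, let $\ce$ be non-degenerate, and let $\cc$ be the convex cone generated by the $Q_u$. For $\alpha\ne\beta$ in $\Sigma_m$, regard $u=u_{\alpha\beta}$ as an element of $\cu_k$ and let $k\to\infty$. Then $X_u\to2N^{-m}G_{\alpha\beta}$ boundedly and pointwise, and $T^{-k-1}Q_u'\to0$. Hence $\Pi G_{\alpha\beta}\in\overline\cc$.

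Let $Q_1$ be the form attached to $\Lambda$. By Proposition \ref{cone}, $\ce=\eps Q_1+\sum_ic_iQ_{u^{(i)}}$, a finite sum with positive coefficients. Replacing $D_u$ by $tD_u$ multiplies the residue by $t^{2-\delta-d}$, and $\delta+d\ne2$ because $Nr\ne1$. So a direct sum of suitable multiples of $\Lambda$ and of the $D_{u^{(i)}}$ satisfies (R3). It satisfies (R1) and (R2) by Proposition \ref{tracial}.
\end{proof}

\section{Examples}

\subsection{Finitely ramified sets}
Let $K$ be a connected p.c.f.\ self-similar set, with $B=V_0$ and a harmonic structure whose weights all equal some $r<1$ \cite[Chapter 3]{Kiga}. The associated form is a self-similar energy, and $\ce=\lim_n\Phi^n\ce_0$ for a form $\ce_0$ of finite rank. By Lemma \ref{basic}\,(2) it is non-degenerate, so Theorem \ref{main1} applies. This covers all nested fractals, with each of their eigenforms.

\subsection{Sierpinski carpets}
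Let $K\subsetneq[0,1]^m$ be a generalized Sierpinski carpet in the sense of \cite[\S2.2]{BBKT}, made of $N$ cubes of side $1/\ell$, and let $B=K\setminus(0,1)^m$. We use the following known facts.

The canonical form $\ce$ is a local regular conservative Dirichlet form, is invariant under the isometries of the cube, and satisfies (a) of Definition \ref{energy}. Moreover $d_w:=\log T/\log\ell>2$. With $d_H=\log N/\log\ell$, the heat kernel $p_t(x,y)$ is bounded above and below, for $t\le1$, by expressions of the form
\begin{equation}\label{HK}
Ct^{-d_H/d_w}\exp\big(-c\,(|x-y|^{d_w}/t)^{1/(d_w-1)}\big).
\end{equation}
See \cite{BB,BBKT}, and \cite[Section 2]{Kaj} for this formulation. The lower bound at $t=1$ gives (b).

For $\sigma\in\Sigma_n$ let $\varphi_\sigma:K\to K_\sigma$ be the map which folds $K$ along the faces of the cubes of level $n$. Given a form $Q$, put $Q^\sigma[g]=N^{-n}Q[g\circ\varphi_\sigma]$. One calls $Q$ \emph{locally symmetric} if, for each $n$, its domain is stable under composition with the $\varphi_\sigma$, the isometries between cells of level $n$ intertwine the $Q^\sigma$, and $Q[f]=\sum_{\sigma\in\Sigma_n}Q^\sigma[f|_{K_\sigma}]$. By \cite[Theorem 1.2]{BBKT}, the non-zero local regular conservative Dirichlet forms on $L^2(K,\mu)$ which are locally symmetric are exactly the positive multiples of $\ce$.

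\begin{lem}
The canonical form of a carpet is non-degenerate.
\end{lem}
\begin{proof}
Let $g,h\in\cf\cap C(K)$ satisfy $g(1,x')=h(0,x')$. Write $\vartheta(t)=\dist(t,2\mathbb Z)$, acting coordinatewise, and define on $K$
\[
F(x)=\begin{cases}g(\ell x_1,\vartheta(\ell x')),&x_1\le1/\ell,\\ h(\vartheta(\ell x_1-1),\vartheta(\ell x')),&x_1\ge1/\ell.\end{cases}
\]
This function is continuous, and each $F\circ w_i$ is $g$ or $h$ composed with an isometry. By (a) and (b),
\[
|\tau(g)-\tau(h)|^2\le CV[F]\le C(\ce[g]+\ce[h]).
\]
So $(g,h)\mapsto\tau(g)-\tau(h)$ extends from such pairs to a bounded linear functional on $\bh\oplus\bh$. The same holds in each coordinate direction. Hence there is a form $X\ge0$ of finite rank such that
\[
|\tau(f\circ w_\sigma)-\tau(f\circ w_\eta)|^2\le X[f\circ w_\sigma]+X[f\circ w_\eta],\qquad f\in\cf,
\]
whenever the cubes of $\sigma,\eta\in\Sigma_n$ share a face. By the symmetry and non-diagonality conditions, the cubes of level $n$ which contain a given point are connected through faces. Therefore
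\[
W_n[f]:=(TN)^n\iint_{|x-y|_\infty<\ell^{-n}}|f(x)-f(y)|^2\,d\mu\,d\mu\le C\,\Phi^n(V+X)[f].
\]

We now argue as in \cite{GHL}. Take $t=T^{-n}$ in \eqref{HK} and split $K\times K$ according to the size of $|x-y|_\infty$. This gives
\[
\frac1{2t}\iint|f(x)-f(y)|^2p_t(x,y)\,d\mu\,d\mu\le C\sum_{j=0}^n(TN)^je^{-c\ell^j}\,W_{n-j}[f].
\]
The left-hand side tends to $\ce[f]$, and the coefficients are summable in $j$. Averaging in $n$ gives \eqref{NDX} for the compact form $V+X$.
\end{proof}

Let $E_0$ be the set of oriented edges of the unit cube, with endpoints $e^\pm\in B$. When $r<1$, the form $\ce_0[f]=\sum_{e\in E_0}|f(e^+)-f(e^-)|^2$ is bounded on $\bh$.

\begin{prop}\label{limit}
Let $X=V$, or let $r<1$ and $X=\ce_0$. There is $c_X>0$ such that $\Phi^nX[f]\to c_X\ce[f]$ for every $f\in\cf$.
\end{prop}
\begin{proof}
The forms $\Phi^nX$ are uniformly bounded, Markovian and invariant under the isometries of the cube. Let $Y$ be a pointwise limit of a subsequence. Passing to further subsequences we can write $Y=\Phi^nY_n$ for every $n$, with $Y_n$ bounded and invariant under those isometries.

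The form $Y$ is Markovian. It is local, since no cell of high level meets both of two disjoint compact sets. It is locally symmetric, since $Y^\sigma[g]=r^{-n}Y_n[g\circ w_\sigma]$. The uniqueness theorem applies to the closed form $\ce+Y$, so $Y=c\,\ce$ with $c\ge0$.

Let $h$ be an invariant density, which exists by Theorem \ref{ergodic}. Since $\tr(h\Phi^nX)=\tr(hX)$ for all $n$, we get $c=\tr(hX)$, whatever the subsequence. If $c=0$, an eigenvector $f$ of $h$ with positive eigenvalue has $\Phi^nX[f]=0$ for all $n$. Then $f$ is constant; for $X=\ce_0$ this follows from continuity and from the connectedness of the graphs of level $n$. This contradicts $f\ne0$ in $\bh$.
\end{proof}

\begin{thm}\label{carpet}
Let $K$ be a generalized Sierpinski carpet with its canonical form.

\noindent$(1)$ Assume $r<1$, as is the case for all planar carpets, and let $\lambda=1/\ell$. Take $\ch_0=\ell^2(E_0)$, $\pi_0(a)e=\chi_{e^+}(a)e$, and let $D_0$ reverse the edges. The discrete triple reconstructs $\ce_\infty$ with dimensions $(d_H,\,2+d_H-d_w)$. Moreover, for a constant $c>0$ and all $a\in\cf_\infty$,
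\[
\lim_nr^{-n}\sum_{e\in E_0}\tr\big|\rho_n^{e^+}(a)-\rho_n^{e^-}(a)\big|^2=c\,\ce_\infty[a].
\]

\noindent$(2)$ For every $r$ and every $\lambda\in(1/\ell,1)$, the triple $(L^2,\Lambda)$ reconstructs $\ce_\infty$ with dimensions $(2d,\delta+d)$.
\end{thm}
\begin{proof}
$(1)$ In the plane $r=\ell^{d_H-d_w}<1$. For the given seed $q_\delta|_\cf=\ce_0$, so the limit, (R2) and (R3) follow from Proposition \ref{limit}, Lemma \ref{amplify} and Proposition \ref{discrete}.

It remains to check \eqref{lipcrit}, where we may take $b=0$. Let $A\in\cu_n\otimes C(K)$ be the sum of the terms with $|p|\le n$ in \eqref{fourier}. The other coefficients vanish on $B$, so for each vertex $v$ of the cube
\[
\rho_n^v(a)=A(v),\qquad\rho_{n+1}^v(a)=\sum_iA(w_iv)\otimes e_{ii}.
\]
Hence $\|[D_{n+1},\pi_{n+1}(a)]\|=\ell^{n+1}\max_{i,e}\|A(w_ie^+)-A(w_ie^-)\|$. The graph of level one is connected and contains $b$ and the $w_ib$, which gives \eqref{lipcrit}.

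$(2)$ The number $1/\ell$ is admissible and exceeds $T^{-1/2}$, so Proposition \ref{tracial} applies. For $u=1$ all the terms in \eqref{Ztr} are multiples of $T^n\|a_n\|_2^2$. Since $\|\Delta_1f\|_2^2=(V-T^{-1}\Phi V)[f]$, the form $Q_1$ is a positive multiple of $(1-T^{-1})\Pi V$, hence of $\ce$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{prop}\label{counter}
There is a self-similar set, possessing an admissible $\lambda$, which carries a degenerate self-similar energy with $r=1$.
\end{prop}
\begin{proof}
\emph{The set.} Let $K=[0,1]^2\subset\bc$, $B=\partial K$, $J=[\frac13,\frac23]^2$, and let $z_0$ be the lower left corner of $J$. Let $w_3,\dots,w_{10}$ be the similitudes of the standard carpet, with $w_3(z)=z/3$. Let $\psi:[0,\frac13]\to[0,\frac16]$ be $1$-Lipschitz, zero only at $0$, and piecewise linear away from $0$. Its graph, translated to $z_0$, cuts $J$ into closed Jordan domains $K_1$ (below) and $K_2$ (above). Let $w_1,w_2$ be Riemann maps of $K$ onto them, where $w_1$ sends $0$ to $z_0$ and the right side of $K$ to that of $K_1$.

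Every decreasing sequence of cells shrinks to a point. This is clear if its address contains finitely many letters $1,2$. Otherwise the intersection is surrounded by infinitely many nested disjoint annuli conformal to $\operatorname{int}K\setminus J$. By compactness the diameters tend to $0$ uniformly.

We choose $\psi$ so that, with $|\cdot|$ denoting area,
\begin{equation}\label{fat}
\sum_k|K_{13^k}|=\infty .
\end{equation}
To do so, let $K_1$ consist of rooms of areas at least $s_j>0$, accumulating at $z_0$, and let the corridor on the right of the $j$-th room be so thin that its extremal length $M_j$ is at least $j/s_j$. In the square, a continuum of diameter $t$ containing $0$ has extremal distance at most $C\log(2/t)$ from the right side. So the $j$-th room lies in $K_{13^k}$ for $k\le cM_j-1$, and \eqref{fat} follows.

\emph{Admissibility.} Let $\theta:K\to K$ be the map which fixes $B$, collapses $J$ to its centre, and is affine on radial segments in between. It is $\frac32$-Lipschitz for the maximum norm. Let $\theta_n$ act as a copy of $\theta$ on each carpet square of level $n$, and as the identity elsewhere. The uniform limit $\Theta=\lim_n\theta_0\circ\dots\circ\theta_n$ fixes $B$, preserves $K\setminus B$, and is constant on each hole of the carpet. Also $\operatorname{diam}\Theta(K_\sigma)\le C2^{-|\sigma|}$ for all words $\sigma$.

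Put $\lambda=2^{-1/4}$. Then $\Lip_\lambda$ contains $\Theta$ and $g=\dist(\Theta(\cdot),B)$. Let $\phi$ be Lipschitz and constant near $z_0$. The angles of the $K_i$ away from $z_0$ are at least $\pi/4$, so $\phi\circ w_i$ is $\frac14$-H\"older. Hence $\Lip_\lambda$ contains the function $f_\phi$ defined by $f_\phi\circ w_i=\phi\circ w_i\circ\Theta$, which equals $\phi$ on $\Gamma=\bigcup_i\partial K_i$. Two distinct points not separated by the functions $e_{\sigma\sigma}\otimes g$ lie in the same open cells. So they are both in $B$, or both in some $w_\sigma(\Gamma\setminus B)$, and are separated by $\Theta$ or by some $e_{\sigma\sigma}\otimes gf_\phi$.

\emph{The energy.} Let $\ce$ be the Dirichlet integral. By conformal invariance and the removability of Lipschitz graphs, it satisfies (a) on $H^1\cap C(K)$ with $r=1$. Let $\nu$ be the normalized area on $J$, so that $|\nu(f\circ w_i)-\nu(f)|^2\le C\ce[f]$. The step functions $f_n=\sum_{\sigma\in\Sigma_n}\nu(f\circ w_\sigma)e_{\sigma\sigma}$ then satisfy $\|f_{n+1}-f_n\|_2^2\le CN^{-n}\ce[f]$. Therefore
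\[
\|f-\nu(f)\|^2_{L^2(\mu)}\le C\ce[f],\qquad f\in H^1\cap C(K),
\]
and the identity extends to a bounded map $\iota:H^1\to L^2(K,\mu)$ with
\[
|\nu(f\circ w_\sigma)-\tau((\iota f)\circ w_\sigma)|^2\le C\int_{K_\sigma}|\nabla f|^2 .
\]
The carpet has zero area, so Lebesgue almost every $z$ lies in $w_\sigma(J)$ for arbitrarily long $\sigma$. Along these words $\nu(f\circ w_\sigma)\to f(z)$ at Lebesgue points, by Koebe's distortion theorem. Thus $f=\iota f$ almost everywhere whenever $\iota f$ is continuous. It follows that $\iota$ is injective, and that $\ce$ is a self-similar energy with $\cf=\iota(H^1)$ and $\cf\cap C(K)=H^1\cap C(K)$.

\emph{Degeneracy.} Suppose $\ce$ non-degenerate. Apply Theorem \ref{ergodic} to $f=\operatorname{Re}z$ and $X=\ce[\,\cdot\circ w_\gamma]$, and write $h_f=\sum_j|g_j\rangle\langle g_j|$. We get
\[
\omega(\gamma):=\lim_n\frac1n\sum_{k<n}\sum_{\sigma\in\Sigma_k}|K_{\sigma\gamma}|=\int_{K_\gamma}\sum_j|\nabla g_j|^2 .
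\]
These are the cylinder masses of a shift invariant probability measure. The events ``the last letter different from $3$ among the first $n$ is a $1$ in position $n-k$'' are disjoint, so $\sum_k\omega(13^k)\le1$. On the other hand Koebe's theorem gives $\omega(13^k)\ge c\,|K_{13^k}|\,(\omega(1)+\omega(2))$. By \eqref{fat}, $\omega(1)=\omega(2)=0$, and by invariance $\omega(\gamma)=0$ whenever $\gamma$ contains $1$ or $2$. So the probability density $\sum_j|\nabla g_j|^2$ is carried by the carpet, which is impossible.
\end{proof}

In particular Theorem \ref{main2} is false without the non-degeneracy condition.

\begin{rem}\label{weights}
Suppose that (a) is replaced by $\ce[f]=\sum_ir_i^{-1}\ce[f\circ w_i]$, and that $\ce$ extends to a completely Dirichlet form $\ce'$ on $L^2(\ca_\infty,\tau)$ whose domain contains $\cu_1\otimes(\cf\cap C_0(K))$. Then the $r_i$ are all equal.

Indeed, take non-zero real $f,g\in\cf\cap C_0(K)$, with $0\le g\le1$ and $g=1$ on the support of $f$, and set $f_k=(e^{\sqrt{-1}kf}-1)/k$. Self-similarity makes $\ce$ strongly local, so $\ce[f_k]=\ce[f]>0$ by the chain rule, while $\|f_k\|_\infty\to0$. The seminorm $\ce'[\,\cdot\,]^{1/2}$ satisfies the Leibniz inequality \cite{DL,CiSa}. Applying it to
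\[
e_{ii}\otimes f_k=(e_{ij}\otimes g)(e_{jj}\otimes f_k)(e_{ji}\otimes g)
\]
and letting $k\to\infty$ gives $r_i^{-1}\le r_j^{-1}$ for all $i,j$.
\end{rem}

\end{document}
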